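\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Almost sure Patterson-Sullivan interpolation]{Almost Sure Patterson-Sullivan Interpolation for Determinantal Point Processes on Complex Hyperbolic Spaces}
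\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the Bergman determinantal point process on the unit ball $\D_d\subset\C^d$. Bufetov and Qiu characterized the pluriharmonic functions that the Patterson-Sullivan construction recovers from $X$ in mean square. In every dimension, we characterize the Hilbert space valued $\MM$-harmonic functions of moderate growth that it recovers in probability (Theorem~\ref{thm-weak}) and almost surely (Theorem~\ref{thm-strong}). The two classes differ, and the second is described by an integral test of Prokhorov type. We deduce a necessary and sufficient condition for the simultaneous interpolation of a weighted Bergman space (Theorem~\ref{thm-W}), and show that the Poisson kernels cannot be interpolated simultaneously (Theorem~\ref{thm-P}). On the disk, we prove the conjecture of Bufetov and Qiu on the almost sure impossibility of uniform interpolation of $A^2(\D)$ with non-negative weights (Theorem~\ref{thm-conj}), and give explicit complex weights that do interpolate $A^2(\D)$ uniformly (Theorem~\ref{thm-L}).
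\end{abstract}

\maketitle

\section{Introduction}

A typical configuration $X$ of the determinantal point process induced by the Bergman kernel of $\D_d$ is a uniqueness set for the Bergman space $A^2(\D_d)$, by a theorem of Bufetov, Qiu and Shamov \cite{BQS}. Bufetov and Qiu \cite{BQ} proposed to recover a function from its values on $X$ by averaging them against the terms of a Poincar\'e series, in the manner of Patterson and Sullivan. Their necessary and sufficient condition concerns pluriharmonic functions and convergence in mean square. The present paper determines when the formula holds for an individual configuration. We obtain
\begin{itemize}
\item exact criteria for the interpolation of a fixed $\MM$-harmonic function, in probability and almost surely;
\item an exact criterion for weighted Bergman spaces, and a negative answer to a question of \cite{BQ} on Poisson integrals;
\item in dimension one, a proof of the conjecture of \cite{BQ} and an explicit formula recovering all Bergman functions at once.
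\end{itemize}
Statements of \cite{BQ} are numbered as in its arXiv version of January 2021.

\subsection{The Bergman kernel and Poincar\'e series}
Let $v$ be the normalized Lebesgue measure on $\D_d$, and let $\varphi_z$ be the involutive automorphism exchanging $z$ and the origin $o$. The invariant measure and distance are
\[
d\mu(x)=\frac{dv(x)}{(1-|x|^2)^{d+1}},\qquad \rho(x,z)=\log\frac{1+|\varphi_z(x)|}{1-|\varphi_z(x)|}.
\]
We write $\rho(x)=\rho(x,o)$, and $B(z,r)$ for the open $\rho$-balls. The configuration $X$ is sampled from the determinantal measure $\PP$ with kernel $K(x,y)=(1-x\cdot\bar y)^{-d-1}$ with respect to $v$. Its intensity is $\mu$.

Let $\HH$ be a separable real Hilbert space; complex spaces are regarded as real ones. A continuous $F:\D_d\to\HH$ is \emph{$\MM$-harmonic} if its coordinates are annihilated by the invariant Laplacian. It has \emph{moderate growth} if $(1-|x|)^m\|F(x)\|$ is bounded for some $m$. For $s>d$, with $N$ running over the integers, set
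\begin{equation}\label{series}
g_X(s,z;F)=\lim_{N\to\infty}\sum_{x\in X\cap B(z,N)}e^{-s\rho(x,z)}F(x),
\end{equation}
and put $g_X(s,z)=g_X(s,z;1)$ and $g(s)=\E\, g_X(s,z)$. The \emph{interpolation formula} is
\begin{equation}\label{PS}
F(z)=\lim_{s\to d^+}\frac{g_X(s,z;F)}{g_X(s,z)}.
\end{equation}
It is understood to include the convergence of \eqref{series} for all $s$ close to $d$.

\subsection{Interpolation of a fixed $\MM$-harmonic function}
For $h:\D_d\to\HH$, let $\|h\|_q$ be its norm in $L^q(\mu;\HH)$, and let $\|h\|_{q,*}=\sup_{\|u\|=1}\|\langle h,u\rangle\|_q$ be the corresponding weak norm. For $\alpha>0$ and $F\not\equiv0$, set $w_\alpha=\alpha e^{-(d+\alpha)\rho}$ and
\[
\sigma_F(\alpha)=\|w_\alpha F\|_2,\qquad
p_F(\alpha)=\Big(\|w_\alpha F\|_{2,*}^2+\|w_\alpha F\|_{d+1,*}^{1+1/d}\Big)^{-1}.
\]
For $\alpha\le 1$, the quantity $\sigma_F(\alpha)^2$ is comparable to $\alpha^2\int\|F\|^2(1-|x|^2)^{d-1+2\alpha}dv$. Thus $F$ is \emph{tempered} in the sense of \cite{BQ} exactly when $\sigma_F(\alpha)\to0$ as $\alpha\to0$. Tempered functions have moderate growth.

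Theorem 4.11 of \cite{BQ} states that, for pluriharmonic $F$ with $\sigma_F$ finite everywhere, $g_X(s,z;F)/g(s)$ tends to $F(z)$ in mean square if and only if $F$ is tempered. For $\MM$-harmonic $F$, only sufficiency is proved there. Almost sure convergence is obtained along a sequence $s_n$ depending on $F$, at almost every $z$ \cite[Proposition 4.9]{BQ}. The full limit at all points is obtained for non-negative functions under a further growth condition.

\begin{theorem}\label{thm-weak}
Let $F$ be $\MM$-harmonic of moderate growth, and fix $z\in\D_d$.
\begin{itemize}
\item[(i)] If $\sigma_F(\alpha)=\infty$, then for $s=d+\alpha$ the partial sums in \eqref{series} are almost surely unbounded.
\item[(ii)] Suppose that $\sigma_F(\alpha)<\infty$ for all $\alpha>0$. Then almost surely \eqref{series} converges for all $s>d$ and at all points of $\D_d$. Moreover, the following are equivalent: $F$ is tempered; $g_X(s,z;F)/g(s)\to F(z)$ in mean square; \eqref{PS} holds in probability.
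\end{itemize}
\end{theorem}

Our main result is the almost sure criterion.

\begin{theorem}\label{thm-strong}
Let $F\not\equiv0$ be $\MM$-harmonic of moderate growth.
\begin{itemize}
\item[(i)] Suppose that $F$ is tempered and that
\begin{equation}\label{P}
\int_0^1 e^{-\delta p_F(\alpha)}\,\frac{d\alpha}{\alpha}<\infty\quad\text{for every }\delta>0.
\end{equation}
Then almost surely \eqref{PS} holds at all $z\in\D_d$, uniformly on compact sets.
\item[(ii)] Otherwise, for each $z\in\D_d$, formula \eqref{PS} almost surely fails.
\end{itemize}
\end{theorem}

For scalar functions the weak norms may be replaced by the ordinary ones, and \eqref{P} implies that $F$ is tempered. On the disk the criterion then reads $\int_0^1\exp(-\delta/\sigma_F(\alpha)^2)\,d\alpha/\alpha<\infty$ for all $\delta>0$.

\begin{corollary}\label{cor}
If $F$ is $\MM$-harmonic and $\sigma_F(\alpha)=o\big((\log\log\frac1\alpha)^{-d/(d+1)}\big)$, then the conclusion of Theorem~\ref{thm-strong}(i) holds. This applies to every $f\in A^2(\D_d)$. In no dimension can $o$ be replaced by $O$, even for scalar holomorphic functions. In particular, there are tempered functions for which \eqref{PS} almost surely fails.
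\end{corollary}

\begin{remark}
Some growth restriction is needed in the necessity statements. Take an entire function $E$ that is bounded outside the half-strip $\{\Re w>0,\ |\operatorname{Im}w|<\pi\}$ and grows like $\exp(e^w)$ on the positive axis \cite[\S4.1]{Hay}. Subtract from $\Re E(\frac{1+x}{1-x})$ the Poisson integral of its bounded boundary values. The resulting harmonic function $u$ on $\D=\D_1$ is not of moderate growth, so it vanishes at some $z$. It tends to $0$ at all boundary points but one. It is bounded off a set of finite $\mu$-measure, hence almost surely bounded on $X$. The weak convergence of the Patterson-Sullivan measures to harmonic measure \cite[\S1.3]{BQ} now gives \eqref{PS} for $u$ at $z$.
\end{remark}

\subsection{Simultaneous interpolation for families of functions}
Let $W\ge0$ be an integrable weight, bounded away from zero outside a compact subset of $\D_d$. Let $K_W$ be the reproducing kernel of the weighted Bergman space $A^2(\D_d,W)$, and set
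\[
\sigma_W(\alpha)^2=\alpha^2\int_{\D_d}K_W(x,x)(1-|x|^2)^{d-1+2\alpha}\,dv(x).
\]

\begin{theorem}\label{thm-W}
Put $\ell=\limsup_{\alpha\to0}\sigma_W(\alpha)$.
\begin{itemize}
\item[(i)] If $\ell<\infty$, then almost surely \eqref{PS} holds for all $f\in A^2(\D_d,W)$, locally uniformly in $z$.
\item[(ii)] If $\ell=0$, this convergence is almost surely also uniform on the unit ball of $A^2(\D_d,W)$. If $0<\ell<\infty$, then at each $z$ it is almost surely not uniform on that ball.
\item[(iii)] If $\ell=\infty$, then at each $z$, almost surely, \eqref{PS} fails for some $f\in A^2(\D_d,W)$.
\end{itemize}
\end{theorem}

The super-critical weights of \cite{BQ} have $\ell=0$ \cite[Lemma 4.12]{BQ}. For them, Theorem~\ref{thm-W} removes the subsequence and the exceptional set of points $z$ from \cite[Theorem 4.13]{BQ}. The critical weight $W_{\rm cr}(x)=(1-|x|^2)^{-1}\log^{-2}\frac{4}{1-|x|^2}$ has $0<\ell<\infty$, by the kernel estimate \cite[Lemma 5.1]{BQ}. So the critical space is interpolated simultaneously, although not uniformly.

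\begin{remark}
Apply Theorem~\ref{thm-weak}(i) to $F(x)=K(\cdot,x)\in A^2(\D_d)$, for which $\sigma_F(\alpha)=\infty$ exactly when $\alpha\le\frac12$. By the Banach--Steinhaus theorem, for each $d<s\le d+\frac12$ the series \eqref{series} almost surely diverges for some $f\in A^2(\D_d)$. Lin, Qiu and Wang \cite{LQW} proved this for $d=1$ and $1<s<\frac32$. The endpoint $s=\frac32$ completes Conjecture A of \cite{BQ18}.
\end{remark}

Let $P(x,\zeta)=(1-|x|^2)^d|1-x\cdot\bar\zeta|^{-2d}$, with $\zeta\in\Sph_d=\partial\D_d$, be the Poisson-Szeg\H{o} kernel. For $d=1$, it is asked in \cite[\S1.7]{BQ} whether \eqref{PS} holds simultaneously for the Poisson integrals of all finite measures, and whether the Poisson kernels are interpolated uniformly in $\zeta$ in the mean. Both answers are negative, in every dimension.

\begin{theorem}\label{thm-P}
Almost surely, \eqref{PS} fails at $z=o$ for $P(\cdot,\zeta)$, for all $\zeta$ in a dense $G_\delta$ subset of $\Sph_d$. Moreover, $\sup_\zeta|g_X(s,o;P(\cdot,\zeta))/g(s)-1|$ does not tend to $0$ in probability.
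\end{theorem}

\subsection{The Bergman space of the disk}
Let $d=1$, and write $dA=dv$. Theorem 1.12 of \cite{BQ} shows that deterministic non-negative radial weights cannot interpolate the unit ball of $A^2(\D)$ uniformly in mean square. The Conjecture in \cite[\S1.7]{BQ} asserts that the infimum of the uniform error over all such compactly supported weights is positive for almost every configuration. We prove this for all real weights, radial or not.

\begin{theorem}\label{thm-conj}
Almost surely, for every $z\in\D\setminus X$ there exists $f\in A^2(\D)$ with $\Re f=0$ on $X$ and $\Re f(z)\ne0$. Consequently,
\[
\inf_{(c_x)}\ \sup_{\|f\|_{A^2(\D)}\le1}\Big|\sum_{x\in X}c_xf(x)-f(z)\Big|>0,
\]
where the infimum is over all finitely supported real families $(c_x)_{x\in X}$.
\end{theorem}

Thus $X$ is not a uniqueness set for square-integrable \emph{harmonic} functions. Complex weights behave differently. By Peres and Vir\'ag \cite{PV}, $X$ is the zero set of $G(w)=\sum_{n\ge0}a_nw^n$ with independent standard complex Gaussian $a_n$, and $X$ determines $G$ up to a unimodular constant \cite[Theorem 6]{PV}. The weights below therefore depend only on $X$. They answer Question A of \cite{BQ}, which asks how to recover all Bergman functions simultaneously.

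\begin{theorem}\label{thm-L}
Almost surely, for all $f\in A^2(\D)$ and all $z\in\D$,
\[
f(z)=\lim_{\alpha\to0^+}\sum_{x\in X}(1-|x|^2)^\alpha\,\frac{G(z)}{G'(x)(z-x)}\,f(x),
\]
where the fraction equals $1$ at $z=x$. The series converge absolutely. The limit is uniform for $f$ in the unit ball of $A^2(\D)$ and $z$ in a compact set.
\end{theorem}

We do not know analogues of Theorems \ref{thm-conj} and \ref{thm-L} for $d\ge2$.

\subsection{Outline of the proofs}
The mean-square part of Theorem~\ref{thm-weak} follows from the classical fact that the Berezin transform is a strict contraction of $L^2(\mu)$. A related variance bound for the number of points in a ball is due to Lazag \cite{Laz}.

The main new estimates are in \S\ref{sec-exp}. They show that the logarithmic Laplace transform of a centred linear statistic with symbol $h$ is governed by $\int(h^2+|h|^{d+1})\,d\mu$. The exponent $d+1$ reflects the cost of overcrowding a fixed ball; for $d=1$, see \cite{PV,Kr}. To pass to vector-valued statistics we use the Gaussian variational argument of Catoni and Giulini \cite{CG}.

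Condition \eqref{P} is modelled on Prokhorov's criterion for the strong law of large numbers \cite{Pro}, and on its Banach space version with weak variances \cite[Chapter 7]{LT}. In \S\ref{sec-fixed}, independence is replaced by negative association, through a covariance inequality from \cite{PDL}. The results on families are proved in \S\ref{sec-fam}, and those on the disk in \S\ref{sec-disk}. Theorem~\ref{thm-conj} uses an infinite product whose factors differ from $1$ to second order, as in Horowitz \cite{Hor}, together with a fixed point argument.

\section{Preliminaries}

The positive constants $c,C$ may change from line to line. They depend only on $d$ unless we say otherwise.

\subsection{The complex hyperbolic space}
We use \cite{Ru} for the following facts. We have $e^{-\rho(x)}\asymp1-|x|^2$ and
\begin{equation}\label{mob}
1-|\varphi_z(x)|^2=\frac{(1-|z|^2)(1-|x|^2)}{|1-x\cdot\bar z|^2}.
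\end{equation}
With $\kappa=d4^{-d}$, the derivative of $r\mapsto\mu(B(o,r))$ is asymptotic to $\kappa e^{dr}$. Hence $\alpha g(d+\alpha)\to\kappa$ as $\alpha\to0$. The average of an $\MM$-harmonic $F$ over a $\rho$-sphere is its value at the centre. In particular, for $q\ge1$,
\begin{equation}\label{submean}
\|F(x)\|^q\le C\int_{B(x,1/2)}\|F\|^q\,d\mu .
\end{equation}
Applied to $\langle F,u\rangle$, this gives, for $\alpha\le1$,
\begin{equation}\label{nest}
\|w_\alpha F\|_\infty\le C\|w_\alpha F\|_{2,*},\qquad\text{and so}\qquad \|w_\alpha F\|_{d+1,*}\le C\|w_\alpha F\|_{2,*}.
\end{equation}
We also need the estimate \cite[Proposition 1.4.10]{Ru}: for $b\ge0$ and $t>0$,
\begin{equation}\label{FR}
\int_{\D_d}\frac{(1-|x|^2)^b\,dv(x)}{|1-x\cdot\bar y|^{d+1+b+t}}\le \frac{C_{b,t}}{(1-|y|^2)^{t}},
\end{equation}
with $C_{b,t}$ locally bounded.

\subsection{Linear statistics}
For bounded compactly supported $h:\D_d\to\HH$, put
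\[
S(h)=\sum_{x\in X}h(x)-\int h\,d\mu .
\]
For real $h$, let $T_h$ be the compression to $A^2(\D_d)$ of multiplication by $h$. With $\Phi(x,y)=(1-|\varphi_x(y)|^2)^{d+1}$, we have
\[
\tr T_h=\int h\,d\mu,\qquad \tr T_h^2=\iint h(x)h(y)\Phi(x,y)\,d\mu(x)\,d\mu(y).
\]
The determinantal structure gives $\E S(h)^2=\|h\|_2^2-\tr T_h^2$ and
\[
\Lambda(h):=\log\E e^{S(h)}=\log\det(1+T_{e^h-1})-\int h\,d\mu .
\]
The functional $\Lambda$ is convex. Since $\log(1+t)\le t$,
\begin{equation}\label{poisson}
0\le\Lambda(h)\le\int(e^h-1-h)\,d\mu .
\end{equation}
The Paley--Zygmund inequality, applied to $e^{S(h)}$, yields
\begin{equation}\label{PZ}
\PP\big(S(h)\ge\Lambda(h)-\log2\big)\ge\tfrac14e^{-\Lambda(2h)}.
\end{equation}

We use two known properties of determinantal processes induced by locally trace class orthogonal projections.
\begin{itemize}
\item \emph{Tail triviality} \cite{OO,BQS}. An event that is unaffected by changing $X$ on any compact set has probability $0$ or $1$.
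\item \emph{Negative association} \cite{Ly}. Two square-integrable increasing functions of $X$ that depend on disjoint regions have non-positive covariance.
\end{itemize}

\begin{lemma}\label{lem-gap}
There is $\beta<1$ such that $\tr T_h^2\le\beta\|h\|_2^2$ for real $h$. Consequently $S$ extends to $L^2(\mu;\HH)$, and $(1-\beta)\|h\|_2^2\le\E\|S(h)\|^2\le\|h\|_2^2$.
\end{lemma}

\begin{proof}
We have $\Phi(o,y)\,d\mu(y)=dv(y)$ and $P(\varphi_x(y),\zeta)=P(x,\zeta)P(y,\varphi_x(\zeta))$, see \cite[Theorem 3.3.5]{Ru}. Therefore
\[
\int\Phi(x,y)P(y,\zeta)^{1/2}d\mu(y)=\beta P(x,\zeta)^{1/2},\qquad \beta=\int P(y,\zeta)^{1/2}dv(y).
\]
The number $\beta$ does not depend on $\zeta$. It is less than $1$, because $P(\cdot,\zeta)$ is non-constant and has integral $1$. Schur's test gives the first assertion, and the second follows coordinatewise.
\end{proof}

\begin{lemma}[cf. \cite{PDL}]\label{lem-cov}
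Let $T\ge1$ and $T'\ge2(d+1)T$. Suppose that the event $A$ depends on $X\cap B(o,T)$, and that the event $A'$ depends on the points of $X$ in a relatively compact subset of $\{\rho\ge T'\}$. Then $\PP(A\cap A')\le\PP(A)\PP(A')+Ce^{-T'/2}$.
\end{lemma}

\begin{proof}
Let $n,n'$ be the numbers of points in the two regions. The functions $n\pm\one_A$ and $n'\pm\one_{A'}$ are increasing. Add the two covariance inequalities with equal signs to get $\Cov(\one_A,\one_{A'})\le-\Cov(n,n')$. The right side is the integral of $\Phi$ over the product of the regions. It is at most $\mu(B(o,T))\,v(\rho\ge T'-T)\le Ce^{dT-(T'-T)}$.
\end{proof}

\section{Exponential moments of linear statistics}\label{sec-exp}

We say that $w$ \emph{majorizes} $\psi$ if $|\psi(x)|\le w(y)$ whenever $\rho(x,y)\le1$. This section proves the following two estimates.

\begin{proposition}\label{prop-low}
Every bounded compactly supported real $h$ satisfies
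\[
\Lambda(h)\ge c\int\big(h_+^2+h_+^{d+1}\big)\,d\mu .
\]
\end{proposition}

\begin{proposition}\label{prop-up}
Let $F$ be $\MM$-harmonic. Let $\psi$ be a locally bounded real Borel function majorized by $w$, with $0<\|wF\|_2<\infty$. Then
\begin{gather}
\log\E e^{\|S(\psi F)\|}\le C\big(\|wF\|_2+\|wF\|_{2,*}^2+\|wF\|_{d+1,*}^{d+1}\big),\label{up1}\\
\E\exp\big(\|S(\psi F)\|/\|wF\|_2\big)\le C.\label{up2}
\end{gather}
\end{proposition}

For $\psi$ and $F$ as here, Proposition~\ref{prop-low} extends to $h=\psi\langle F,u\rangle$ by truncation, since \eqref{up2}, with the argument in its proof, bounds all exponential moments of the truncated statistics uniformly.

\subsection{Proof of Proposition \ref{prop-low}}
All symbols in this subsection are bounded and compactly supported.

\begin{lemma}\label{lem-super}
Let $A\ge0$, $h_1\le A$ and $h_2\ge0$, and suppose that $h_1=A$ on $\{h_2>0\}$. Then $\Lambda(h_1+h_2)\ge\Lambda(h_1)+\Lambda(h_2)$.
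\end{lemma}

\begin{proof}
Put $U=1+T_{e^{h_1}-1}$ and $V=T_{e^{h_2}-1}\ge0$. The operator $U$ is positive and invertible, and $U\le e^A$. Since $e^{h_1+h_2}=e^{h_1}+e^A(e^{h_2}-1)$, the claim follows from
\[
\det(U+e^AV)=\det U\cdot\det(1+e^AV^{1/2}U^{-1}V^{1/2})\ge\det U\cdot\det(1+V).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-crowd}
There is $u_0>0$ such that, for all $u\ge u_0$ and all relatively compact Borel sets $\Omega$,
\[
\log\E e^{u\#(X\cap\Omega)}\ge c\,u^{d+1}\mu(\Omega).
\]
\end{lemma}

\begin{proof}
For an integer $N\ge d+1$ and $x_1,\dots,x_k\in\D_d$, set
\[
\Delta_N=\det\left[\frac{(1-|x_i|^2)^{N/2}(1-|x_j|^2)^{N/2}}{(1-x_j\cdot\bar x_i)^N}\right]_{i,j=1}^k .
\]
Thus $\Delta_{d+1}$ is the Gram determinant of the unit vectors $k_i=(1-|x_i|^2)^{(d+1)/2}K(\cdot,x_i)$ of $A^2(\D_d)$. The holomorphic functions
\[
f_i(y)=\Big(\frac{1-|x_i|^2}{1-y\cdot\bar x_i}\Big)^{N-d-1}k_i(y)
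\]
have norm at most $2^N$. The reproducing property gives $\det[\langle f_i,k_j\rangle]=\Delta_N$. The Cauchy--Schwarz inequality in the $k$-th exterior power therefore yields
\begin{equation}\label{gram}
\Delta_N^2\le4^{Nk}\Delta_{d+1}.
\end{equation}

Let $c_N=\binom{N-1}{d}\le2^{N-1}$. The function $(1-x\cdot\bar y)^{-N}$ is the Bergman kernel for the measure $c_N(1-|x|^2)^Nd\mu$. The compression of $\one_\Omega$ to that Bergman space has eigenvalues in $[0,1]$ with sum $c_N\mu(\Omega)$. Let $e_m$ be their elementary symmetric functions.

Suppose first that $k:=\lfloor c_N\mu(\Omega)\rfloor\ge1$. Then $(m+1)e_{m+1}\ge(k-m)e_m$ for $m<k$. Hence
\[
\frac{c_N^k}{k!}\int_{\Omega^k}\Delta_N\,d\mu^{\otimes k}=e_k\ge1 .
\]
We combine this with \eqref{gram}, Cauchy--Schwarz, and $k!\ge(k/e)^k\ge(c_N\mu(\Omega)/2e)^k$:
\[
\frac1{k!}\int_{\Omega^k}\Delta_{d+1}\,d\mu^{\otimes k}\ge\frac{k!}{4^{Nk}c_N^{2k}\mu(\Omega)^k}\ge(2e\,4^Nc_N)^{-k}\ge e^{-3Nk}.
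\]
The left side is the coefficient of $t^k$ in $\det(1+tT_{\one_\Omega})$, and all the coefficients are non-negative. So
\begin{equation}\label{detlow}
\log\det(1+e^{4N}T_{\one_\Omega})\ge\tfrac12Nc_N\mu(\Omega).
\end{equation}
If $c_N\mu(\Omega)<1$, then \eqref{detlow} still holds, because by concavity its left side is at least
\[
\log(1+e^{4N}\mu(\Omega))\ge c_N\mu(\Omega)\log(1+e^{4N}/c_N).
\]
It remains to take $N=\lfloor(u-1)/4\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-low}]
Lemma~\ref{lem-super} with $A=0$ gives $\Lambda(h)\ge\Lambda(h_+)$, so we may assume $h\ge0$. Fix $\theta>0$ with $\beta e^{2\theta}<1$, and put $h'=\min(h,\theta)$. We apply Lemma~\ref{lem-super}, the inequality $\log(1+t)\ge t-t^2/2$ for $t\ge0$, and Lemma~\ref{lem-gap}:
\begin{equation}\label{small}
\Lambda(h)\ge\Lambda(h')\ge\int\Big(e^{h'}-1-h'-\frac\beta2(e^{h'}-1)^2\Big)d\mu\ge\frac{1-\beta e^{2\theta}}2\int h'^2\,d\mu .
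\end{equation}
Next put $u_l=2^lu_0$ and $h_l=\min((h-u_l)_+,u_l)$ for $l\ge0$. Then $\min(h,u_{l+1})=\min(h,u_l)+h_l$. Lemmas \ref{lem-super} and \ref{lem-crowd} give
\[
\Lambda(h)\ge\sum_l\Lambda(h_l)\ge\sum_l\Big(cu_l^{d+1}\mu(h>2u_l)-\int h_l\,d\mu\Big)
\ge\int\big(ch^{d+1}\one_{h>2u_0}-h\one_{h>u_0}\big)d\mu .
\]
The last integrand is at least $ch^{d+1}-Ch'^2$. Adding a large multiple of \eqref{small}, and using $h^2\le C(h'^2+h^{d+1})$, completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop-up}}
By Lemma~\ref{lem-gap} and Fatou's lemma, we may assume that $\psi$ has compact support and that $\HH$ is finite-dimensional. Put $\psi^*(y)=\sup_{B(y,1/2)}|\psi|$.

{\flushleft\bf Step 1.} We show that for a real $\MM$-harmonic $f$ and $h=\psi f$,
\begin{equation}\label{scalar}
\Lambda(h)\le C\int\big(|\psi^*f|^2+|\psi^*f|^{d+1}\big)\,d\mu .
\end{equation}
By convexity, $2\Lambda(h)\le\Lambda(2h\one_{h\le1})+\Lambda(2h\one_{h>1})$. The first term is at most $C\|h\|_2^2$ by \eqref{poisson}.

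For the second, cover $\D_d$ by the balls $B_i$ of radius $1/2$ centred on a maximal $1/2$-separated set, and let $\lambda_i=\sup_{B_i}|h|$. The doubled balls have bounded overlap, so \eqref{submean} gives $\sum_i\lambda_i^{d+1}\le C\int|\psi^*f|^{d+1}d\mu$. Each $T_{\one_{B_i}}$ is unitarily equivalent to $T_{\one_{B(o,1/2)}}$. Its eigenvalues are $r^{2n+2d}$, $n\ge0$, with multiplicities $\binom{n+d-1}{d-1}$, where $r<1$ is the Euclidean radius of $B(o,1/2)$. Since $\det(1+U+V)\le\det(1+U)\det(1+V)$ for $U,V\ge0$, we get
\[
\Lambda(2h\one_{h>1})\le\sum_{\lambda_i>1}\ \sum_{n\ge0}\binom{n+d-1}{d-1}\log\big(1+e^{2\lambda_i}r^{2n+2d}\big)\le C\sum_i\lambda_i^{d+1}.
\]
This proves \eqref{scalar}.

{\flushleft\bf Step 2.} Write $S=S(\psi F)$, $H=\psi^*F$, $\sigma=\|wF\|_2$, $a=\|wF\|_{2,*}$ and $b=\|H\|_{d+1,*}$. We have $\psi^*(y)\le w$ on $B(y,1/2)$. So \eqref{submean} gives $\|H\|_\infty\le Ca$, and consequently $b\le\min(\|wF\|_{d+1,*},Ca)$.

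For $u\in\HH$, let $\Psi(u)$ be the right side of \eqref{scalar} for $f=\langle F,u\rangle$. Then $\E e^{\langle S,u\rangle-\Psi(u)}\le1$. Let $\gamma$ be an independent centred Gaussian vector in $\HH$ with covariance $\tau^{-1}I$, where $\tau=\sigma+a^2$. Denote its expectation by $\mathbf E$. For a unit vector $u$, a shift of $\gamma$ and Jensen's inequality give
\[
\mathbf Ee^{\langle S,\gamma\rangle-\Psi(\gamma)}=\mathbf Ee^{\langle S,\gamma+u\rangle-\Psi(\gamma+u)-\tau\langle\gamma,u\rangle-\tau/2}\ge e^{\langle S,u\rangle-\mathbf E\Psi(\gamma+u)-\tau/2}.
\]
Since $\|H\|_\infty^2\le C\tau$, we have
\[
\mathbf E\Psi(\gamma+u)\le C\big(a^2+b^{d+1}+\tau^{-1}\|H\|_2^2+\tau^{-(d+1)/2}\|H\|_{d+1}^{d+1}\big)\le C(a^2+b^{d+1}+\sigma).
\]
Take the supremum over $u$, and then the expectation over $X$. The result is
\[
\log\E e^{\|S\|}\le C(\sigma+a^2+b^{d+1}).
\]
This implies \eqref{up1}. Since $b\le Ca\le C\sigma$, it also bounds $\E e^{\lambda\|S\|/\sigma}$ by a constant depending only on $d$ and $\lambda$, for each $\lambda>0$. In particular \eqref{up2} holds. \qed

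\section{Patterson-Sullivan interpolation of a fixed function}\label{sec-fixed}

Fix an $\MM$-harmonic $F\not\equiv0$, and write $\sigma=\sigma_F$, $p=p_F$. Set
\[
\psi_{\alpha,z}=\alpha e^{-(d+\alpha)\rho(\cdot,z)},\qquad Z(\alpha,z)=\alpha\big(g_X(d+\alpha,z;F)-g(d+\alpha)F(z)\big).
\]
For $\alpha\le1$ and $z$ in a compact set $D$, we have $\psi_{\alpha,z}\ge c_Dw_\alpha$, and $C_Dw_\alpha$ majorizes $\psi_{\alpha,z}$.

\subsection{Convergence and divergence of the series}

\begin{lemma}\label{lem-conv}
Suppose that $\sigma(\alpha)<\infty$ for all $\alpha>0$. Then almost surely \eqref{series} converges for all $s>d$ and all $z$, and $Z$ is continuous. For each fixed $(\alpha,z)$, we have $Z(\alpha,z)=S(\psi_{\alpha,z}F)$ almost surely.
\end{lemma}

\begin{proof}
Put $H_{z,T}=e^{-d\rho(\cdot,z)}\one_{B(z,T)}F$. Fix a closed ball $D$ and $\eta>0$; constants may depend on $D$, $\eta$ and $F$. For $z\in D$ and $T\le n$, the scalar factor in $H_{z,T}$ is majorized by $w=Ce^{-d\rho}\one_{B(o,n+C)}$, and $\|wF\|_2\le Ce^{\eta n}$. By \eqref{up2} and \eqref{submean},
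\[
\E\exp\big(ce^{-\eta n}\|S(H_{z,T})\|\big)\le C,\qquad\|H_{z,T}\|_\infty\le Ce^{\eta n}.
\]
Choose a net of mesh $\epsilon=e^{-dn}$ in $D\times[0,n]$ with at most $Ce^{Cn}$ elements. If $(z,T)$ is within $\epsilon$ of the net point $(z',T')$, then pointwise
\[
\|H_{z,T}-H_{z',T'}\|\le Ce^{\eta n}u,\qquad u=\epsilon\one_{B(z',n)}+\one_{\{|\rho(\cdot,z')-T'|\le2\epsilon\}}.
\]
Here $0\le u\le2$ and $\int u\,d\mu\le C$, so $\E\exp\sum_{x\in X}u(x)\le C$ by \eqref{poisson}. A union bound over the net and the Borel--Cantelli lemma show that, almost surely, for all large $n$,
\[
\sup_{z\in D,\ T\le n}\|S(H_{z,T})\|\le Cne^{\eta n}.
\]
We may assume this for a sequence $\eta\to0$ and a sequence of balls exhausting $\D_d$.

By the mean value property, the $N$-th partial sum of \eqref{series} for $s=d+\alpha$ equals
\[
F(z)\int_{B(z,N)}e^{-s\rho(x,z)}d\mu(x)+e^{-\alpha N}S(H_{z,N})+\alpha\int_0^Ne^{-\alpha T}S(H_{z,T})\,dT .
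\]
So the series converges, and $Z(\alpha,z)=\alpha^2\int_0^\infty e^{-\alpha T}S(H_{z,T})\,dT$. This is continuous by dominated convergence. The last assertion follows from Lemma~\ref{lem-gap}.
\end{proof}

\begin{lemma}\label{lem-anti}
Suppose that $w$ majorizes $\psi$ and that $\|wF\|_2\le L\|\psi F\|_2<\infty$. Then
\[
\PP\big(\|S(\psi F)\|\ge c\|\psi F\|_2\big)\ge c_L>0.
\]
If a locally uniformly bounded sequence $(\psi_n)$ satisfies this hypothesis with a fixed $L$, and $\|\psi_nF\|_2\to\infty$, then $\sup_n\|S(\psi_nF)\|=\infty$ almost surely.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-gap} bounds the second moment from below, and \eqref{up2} bounds the fourth moment from above. The Paley--Zygmund inequality gives the first assertion. The event in the second assertion therefore has probability at least $c_L$, and it is a tail event.
\end{proof}

\subsection{Sufficiency of the integral test}
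Put $\alpha_j=2^{-j}$ and $p_j=p(\alpha_j)$ for $j\ge0$. For $\alpha\le\alpha'\le2\alpha$ we have $w_{\alpha'}\le2w_\alpha$, hence $p(\alpha')\ge p(\alpha)/4$. So, when $\sigma$ is finite, condition \eqref{P} is equivalent to
\begin{equation}\label{Pd}
\sum_je^{-\delta p_j}<\infty\quad\text{for every }\delta>0 .
\end{equation}
By the definition of $p$, for $0<\theta\le1$ and $\lambda=\theta p_j$,
\begin{equation}\label{scale}
2^{-d}\theta^{d+1}p_j\le\|\lambda w_{\alpha_j}F\|_{2,*}^2+\|\lambda w_{\alpha_j}F\|_{d+1,*}^{d+1}\le\theta^2p_j .
\end{equation}

\begin{proposition}\label{prop-suff}
Suppose that $\sigma$ is finite and that \eqref{P} holds. For every compact $D\subset\D_d$, almost surely
\[
\limsup_{\alpha\to0}\ \sup_{z\in D}\|Z(\alpha,z)\|\le C_D\limsup_{\alpha\to0}\sigma(\alpha).
\]
\end{proposition}

\begin{proof}
We may assume that $D$ is a closed cube, contained in $B(o,R-1)$ for some $R$. The contribution of $B(o,R)$ to $Z$ is $O(\alpha)$, uniformly on $D$. For $t=(\tau,z)\in Q=[2,4]\times D$, put
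\[
\psi_{j,t}=\psi_{\tau\alpha_j,z}\one_{\{\rho\ge R\}},\qquad M_j=\sup_{t\in Q}\|S(\psi_{j,t}F)\|,
\]
using the continuous version given by Lemma~\ref{lem-conv}.

By \eqref{mob}, the function $\rho(x,z)+\log(1-|x|^2)$ is smooth for $z\in D$ and $\rho(x)\ge R$, up to the boundary $|x|=1$. Each derivative in $\tau$ produces at most a factor $C(1+\alpha_j\rho(x,z))$, and these factors are absorbed because $\tau\ge2$. Hence all derivatives $\partial_t^\nu\psi_{j,t}$ with $|\nu|\le2d+1$ are majorized by $C_Dw_{\alpha_j}$.

A smooth $V:Q\to\HH$ satisfies $\sup_Q\|V\|\le C_D\sum_{|\nu|\le2d+1}\int_Q\|\partial^\nu V\|\,dt$. Apply this to $V(t)=S(\one_{B(o,n)}\psi_{j,t}F)$, and use Jensen's inequality, \eqref{up1} and \eqref{scale}. Then let $n\to\infty$, using Fatou's lemma for the maximum over finite subsets of $Q$. By continuity we obtain
\[
\log\E e^{\theta p_jM_j}\le C_D\,p_j\big(\theta\sigma(\alpha_j)+\theta^2\big),\qquad0<\theta\le1 .
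\]
Therefore $\PP\big(M_j>C_D\sigma(\alpha_j)+(C_D+1)\theta\big)\le e^{-\theta^2p_j}$. This is summable by \eqref{Pd}, and $\theta$ is arbitrary.
\end{proof}

For $F\equiv1$ we have $\sigma(\alpha)=O(\alpha)$, so $p(\alpha)\ge c/\alpha$ by \eqref{nest}. Hence almost surely
\begin{equation}\label{denom}
g_X(s,z)/g(s)\to1\quad\text{as $s\to d^+$, locally uniformly in $z$.}
\end{equation}
As $\alpha g(d+\alpha)\to\kappa$, formula \eqref{PS} is thus equivalent to $Z(\alpha,z)\to0$. This applies to convergence in probability and to almost sure convergence, pointwise or locally uniform.

\subsection{Necessity of the integral test}

\begin{proposition}\label{prop-nec}
Suppose that $F$ is tempered and that $\sum_je^{-\delta p_j}=\infty$ for some $\delta>0$. Then for each $z$, almost surely, $\limsup_j\|Z(\alpha_j,z)\|>0$.
\end{proposition}

\begin{proof}
Constants may depend on $z$. Write $\psi_j=\psi_{\alpha_j,z}$ and $Z_j=S(\psi_jF)$. By \eqref{nest}, $p_j\to\infty$. Call $j$ \emph{regular} if $p_k\ge2^{-|k-j|}p_j$ for all $k\ge0$.

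{\flushleft\bf Claim I.} \emph{The sum of $e^{-\delta p_j}$ over regular $j$ diverges.}

Given $j$, let $k$ minimize $2^{|k-j|}p_k$. Then $p_j\ge2^{|k-j|}p_k$, and $k$ is regular by the triangle inequality. Since $\inf_k p_k>0$,
\[
\sum_je^{-\delta p_j}\le\sum_{k\text{ regular}}\ \sum_je^{-\delta2^{|k-j|}p_k}\le C_{F,\delta}\sum_{k\text{ regular}}e^{-\delta p_k}.
\]

{\flushleft\bf Claim II.} \emph{There is $\epsilon>0$ such that $\PP(\|Z_j\|\ge4\epsilon)\ge\frac14e^{-\delta p_j}$ for all large $j$.}

Let $\lambda=\theta p_j$ with $0<\theta\le1$. By \eqref{scale}, there is a unit vector $u$ such that $h=\lambda\psi_j\langle F,u\rangle$ satisfies $\int(h^2+|h|^{d+1})\,d\mu\ge c\theta^{d+1}p_j$. After replacing $u$ by $-u$ if necessary, Proposition~\ref{prop-low} gives $\Lambda(h)\ge c\theta^{d+1}p_j$. By \eqref{up1}, \eqref{scale} and $\sigma(\alpha_j)\to0$, we have $\Lambda(2h)\le C\theta^2p_j$ for large $j$. Fix $\theta$ with $C\theta^2\le\delta$. Then \eqref{PZ} proves the claim, with $\epsilon$ a small multiple of $\theta^d$.

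\smallskip
For an integer $M\ge1$ and $j\ge M$, let $\Omega_j=\{2^{j-M}\le\rho<2^{j+M}\}$ and $R_j=S(\one_{\Omega_j^c}\psi_jF)$.

{\flushleft\bf Claim III.} \emph{If $M$ is large enough, then $\PP(\|R_j\|>\epsilon)\le e^{-(\delta+1)p_j}$ for all large regular $j$.}

On $\{\rho<2^{j-M}\}$ we have $w_{\alpha_j}\le e2^{-M}w_{\alpha_{j-M}}$. On $\{\rho\ge2^{j+M}\}$ we have $w_{\alpha_j}\le2e^{-2^{M-1}}w_{\alpha_{j+1}}$. So $\one_{\Omega_j^c}\psi_j$ is majorized by $w=C2^{-M}(w_{\alpha_{j-M}}+w_{\alpha_{j+1}})$. Regularity gives $p_{j-M},p_{j+1}\ge2^{-M}p_j$, whence
\[
\|wF\|_{2,*}^2\le C2^{-M}p_j^{-1},\qquad\|wF\|_{d+1,*}^{d+1}\le C2^{-M}p_j^{-d}.
\]
Also $\|wF\|_2\to0$ as $j\to\infty$. With $L=(\delta+2)/\epsilon$, inequality \eqref{up1} gives
\[
\log\E e^{Lp_j\|R_j\|}\le Cp_j\big(L\|wF\|_2+2^{-M}(L^2+L^{d+1})\big).
\]
This is at most $p_j$ if first $M$ and then $j$ are large. Markov's inequality proves the claim.

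\smallskip
Fix such an $M$, and set
\[
A_j=\{\|Z_j-R_j\|\ge3\epsilon\},\qquad E_j=A_j\cap\{\|R_j\|\le\epsilon\}.
\]
For large regular $j$, Claims II and III give $\PP(A_j)\ge\frac18e^{-\delta p_j}$ and $\PP(E_j)\ge\frac12\PP(A_j)$. Fix an integer $m$ with $2^{m-2M}\ge2(d+1)$. By Claim I, there is a set $J$ of large regular indices, all congruent modulo $m$, with $\sum_{j\in J}\PP(E_j)=\infty$.

The event $A_j$ depends only on $X\cap\Omega_j$. So for $i<j$ in $J$, Lemma~\ref{lem-cov} gives
\[
\PP(E_i\cap E_j)\le\PP(A_i\cap A_j)\le4\PP(E_i)\PP(E_j)+C\exp(-2^{j-M-1}).
\]
The error terms are summable over all pairs $i<j$. By the Kochen--Stone lemma \cite{KS}, infinitely many $E_j$ occur with probability at least $1/4$. On $E_j$ we have $\|Z_j\|\ge2\epsilon$. Tail triviality completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-weak} and \ref{thm-strong} and of Corollary \ref{cor}}

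\begin{proof}[Proof of Theorem \ref{thm-weak}]
For (i), let $\psi_N=e^{-s\rho(\cdot,z)}\one_{B(z,N)}$, which is majorized by $e^s\psi_{N+1}$. The norms $\|\psi_NF\|_2$ tend to infinity. By moderate growth they do so at most exponentially. Hence $\|\psi_{N+1}F\|_2/\|\psi_NF\|_2$ is bounded along a subsequence, and Lemma~\ref{lem-anti} applies. The means of the partial sums are bounded, so (i) follows.

For (ii), the series converges by Lemma~\ref{lem-conv}. By Lemma~\ref{lem-gap}, $\E\|Z(\alpha,z)\|^2\asymp\sigma(\alpha)^2$, with constants depending on $z$. By Lemma~\ref{lem-anti}, $Z(\alpha,z)\to0$ in probability only if $\sigma(\alpha)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strong}]
Part (i) follows from Proposition~\ref{prop-suff} and \eqref{denom}. For (ii) there are three cases. If $\sigma(\alpha)=\infty$ for some $\alpha$, the same holds for all smaller $\alpha$, and Theorem~\ref{thm-weak}(i) applies. If $\sigma$ is finite but $F$ is not tempered, the tail event $\{Z(\alpha,z)\to0\}$ has probability less than $1$ by Theorem~\ref{thm-weak}(ii), hence probability $0$. The remaining case is Proposition~\ref{prop-nec}.
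\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{nest}, $p\ge c\sigma^{-1-1/d}$ when $\sigma\le1$. So the hypothesis gives $p(\alpha)/\log\log\frac1\alpha\to\infty$, which implies \eqref{P}. A Bergman function has $\sigma(\alpha)=O(\alpha)$.

For sharpness, let $t_j=e^{-2^j}$ and $b_j=(\log j)^{-d/(d+1)}$, and consider the holomorphic function
\[
f=\sum_{j\ge2}b_j2^jf_j,\qquad f_j(x)=\frac{t_j^d}{(1-(1-t_j)x_1)^{2d}} .
\]
By \eqref{FR}, $\|w_\alpha f_j\|_2\le C\alpha t_j^\alpha$ for $\alpha\le1/2$. Hence, as $\alpha\to0$,
\[
\sigma_f(\alpha)\le C\sum_jb_j\,\alpha2^je^{-\alpha2^j}\le C\big(\log\log\tfrac1\alpha\big)^{-d/(d+1)}.
\]
At the point $(1-t_j,0,\dots,0)$ all terms of the series for $f$ are positive, and $w_{\alpha_j}f\ge cb_j$ there. By \eqref{submean}, $\|w_{\alpha_j}f\|_{d+1,*}\ge cb_j$. So $p_j\le C\log j$, and \eqref{Pd} fails for small $\delta$.
\end{proof}

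\section{Simultaneous interpolation for families of functions}\label{sec-fam}

\subsection{Proof of Theorem \ref{thm-W}}
Let $\HH=A^2(\D_d,W)$ and $F(x)=K_W(\cdot,x)$. The hypothesis on $W$ implies that $\HH$ embeds continuously in $A^2(\D_d)$. So $F$ has moderate growth, and
\[
\|w_\alpha F\|_{2,*}^2\le C\alpha^2\sup_{\|f\|_\HH\le1}\int|f|^2(1-|x|^2)^{d-1}dv\le C_W\alpha^2 .
\]
By \eqref{nest}, $p_F(\alpha)\ge c_W/\alpha$, and \eqref{P} holds. Also $\sigma_F\asymp\sigma_W$ on $(0,1]$. By the reproducing property, $\|Z(\alpha,z)\|$ is the norm of the functional
\[
f\mapsto\alpha\big(g_X(d+\alpha,z;f)-g(d+\alpha)f(z)\big)
\]
on $\HH$. Thus (ii) follows from Theorem~\ref{thm-strong}.

If $\ell<\infty$, Proposition~\ref{prop-suff} shows that these functionals are almost surely bounded as $\alpha\to0$, locally uniformly in $z$. By Corollary~\ref{cor} they tend to $0$, locally uniformly in $z$, on a countable dense subset of $\HH$. This gives (i).

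Let $\ell=\infty$. If $\sigma_F$ is finite, choose a sequence $\alpha\to0$ along which $\sigma_F(\alpha)\to\infty$. By Lemma~\ref{lem-anti} the functionals are almost surely unbounded along it, and the Banach--Steinhaus theorem gives (iii). If $\sigma_F$ takes the value $\infty$, Theorem~\ref{thm-weak}(i) and Banach--Steinhaus give, for each large $n$, a residual set of $f$ whose series diverges at $s=d+1/n$. Any $f$ in the intersection of these sets proves (iii). \qed

\subsection{Proof of Theorem \ref{thm-P}}
Put $h_\zeta=e^{-d\rho}P(\cdot,\zeta)$, so that $0\le h_\zeta\le1$. For large $T$, set
\[
A_T(\zeta)=\sum_{x\in X,\ T\le\rho(x)<2T}h_\zeta(x),\qquad Q_\zeta=\{x:\ T\le\rho(x)<2T,\ |1-x\cdot\bar\zeta|<e^{-T/2}\}.
\]
The integral of $h_\zeta$ over the shell $\{T\le\rho<2T\}$ is $\kappa T+o(T)$. The part outside $Q_\zeta$ is at most $Ce^{dT}\int_{\rho\ge T}(1-|x|^2)^{2d}d\mu\le C$. So $h=h_\zeta\one_{Q_\zeta}$ has $\int h\,d\mu=\kappa T+o(T)$. Moreover $\int h^2d\mu\ge cT$, since $h_\zeta\ge c$ within distance $1$ of the radius ending at $\zeta$.

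For $0<\theta\le1$, Proposition~\ref{prop-low} and \eqref{poisson} give $\Lambda(\theta h)\ge c\theta^2T$ and $\Lambda(2\theta h)\le C\theta^2T$. Fix $\theta$ with $C\theta^2\le d/4$. By \eqref{PZ}, there is $\eta>0$ such that, for large $T$,
\[
\PP\Big(\sum_{x\in X\cap Q_\zeta}h_\zeta(x)>(\kappa+2\eta)T\Big)\ge\tfrac14e^{-dT/4}.
\]
A non-empty open set $U\subset\Sph_d$ contains at least $c_Ue^{dT/2}$ points $\zeta$ with pairwise disjoint $Q_\zeta$, see \cite[\S5.1]{Ru}. The events above are increasing, so negative association gives
\begin{equation}\label{excess}
\PP\Big(\sup_{\zeta\in U}A_T(\zeta)\le(\kappa+2\eta)T\Big)\le\exp(-c_Ue^{dT/4}).
\end{equation}
The functions $A_T$ are continuous. Apply the Borel--Cantelli lemma for $U$ in a countable base, and then Baire's theorem. Almost surely, every $\zeta$ in a dense $G_\delta$ set satisfies $A_T(\zeta)>(\kappa+2\eta)T$ for infinitely many integers $T$.

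We finish with Karamata's Tauberian argument. By the Weierstrass theorem, there is $k(t)=\sum_{m=1}^nb_me^{-mt}$ with $k\ge\one_{[1,2]}$ on $[0,\infty)$ and $\kappa\sum_mb_m/m\le\kappa+\eta$. Whenever the series on the right are finite,
\[
\frac{A_T(\zeta)}T\le\sum_{m=1}^n\frac{b_m}T\,g_X\big(d+\tfrac mT,o;P(\cdot,\zeta)\big).
\]
Also $T^{-1}g(d+m/T)\to\kappa/m$. So there is $\eta'>0$ such that, for large $T$, the inequality $A_T(\zeta)>(\kappa+2\eta)T$ forces
\[
\big|g_X(s,o;P(\cdot,\zeta))/g(s)-1\big|>\eta'\quad\text{for some }s\in\{d+m/T:1\le m\le n\}.
\]
Together with \eqref{denom} and \eqref{excess}, this proves both assertions. \qed

\section{The Bergman space of the disk}\label{sec-disk}

Here $d=1$ and $X$ is the zero set of $G$. Its zeros are almost surely simple. Fix a maximal $4$-separated set $\NN\subset\D$ for the distance $\rho$, with $0\notin\NN$.

\subsection{Proof of Theorem \ref{thm-conj}}
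The second assertion follows from the first by taking real parts. For the first, we multiply $G$ by a meromorphic function with poles at some pairs of points of $X$. The multiplier makes the product square-integrable, and its residues are chosen so that the product is purely imaginary at the poles.

For $a\in\NN$, use the coordinate
\[
\xi=\phi_a(w)=\frac{|a|-\bar aw/|a|}{1-\bar aw},\qquad\text{for which}\qquad1-\xi=\frac{(1-|a|)(1+\bar aw/|a|)}{1-\bar aw}.
\]
Let $U_a=\{|\phi_a|<1/2\}$ and $U_a'=\{|\phi_a|<3/4\}$. The disks $U_a'$ are pairwise disjoint. Put $\epsilon_a(w)=|1-\xi|(1-|\xi|^2)$. Comparing the sum with an integral and using \eqref{mob} and \eqref{FR}, we get
\begin{equation}\label{sumeps}
\sum_{a\in\NN}\epsilon_a(w)\le C\int_\D\frac{1-|w|}{|1-\bar aw|^3}\,dA(a)\le C .
\end{equation}
For holomorphic $u$, set
\[
u_a(\xi)=\frac{\sqrt{1-|a|^2}}{1-|a|\xi}\,u(\phi_a^{-1}(\xi)).
\]
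The map $u\mapsto u_a$ is unitary on the Hardy space $H^2$, so $G_a$ has the same law as $G$. Write $\|u\|_\circ=\sup_{|\xi|\le1/2}|u(\xi)|$.

Let $0<\eta\le1/160$ be an absolute constant, to be fixed in Step 3. Put $q(\xi)=\xi(\xi-\eta)(\xi-i\eta)$, and note that $q'(i\eta)/q'(\eta)=-i$. Choose $\epsilon>0$ so small that every holomorphic $u$ with $\|u-q\|_\circ<\epsilon$ has two distinct simple zeros $\xi_1,\xi_2$ with
\[
|\xi_j|<2\eta,\qquad|u'(\xi_1)/u'(\xi_2)+i|<\eta .
\]
Call $a\in\NN$ \emph{good} if $\|G_a-q\|_\circ<\epsilon$. In that case let $\xi_{a,1},\xi_{a,2}$ be such zeros of $G_a$, and let $x_{a,j}=\phi_a^{-1}(\xi_{a,j})\in X$.

{\flushleft\bf Step 1.} Let $n(w)$ be the number of good points within distance $4$ of the segment $[0,w]$, and let $G^*(w)=\sup_{B(w,4)}|G|$. We show that, for every $t>0$, almost surely
\begin{equation}\label{integrable}
\int_\D G^*(w)^2e^{-tn(w)}\,dA(w)<\infty .
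\end{equation}
Let $\NN_w$ be the set of points of $\NN$ within distance $4$ of $[0,w]$. Its cardinality $m$ is at least $\rho(w)/8$. We have
\[
n(w)\ge Y(G):=\sum_{a\in\NN_w}\big(1-\|G_a-q\|_\circ/\epsilon\big)_+ .
\]
The law of $G$ has full support in the space of holomorphic functions. So $\E Y(G)=c_0m$, with $c_0>0$ independent of $w$.

The disks $U_a'$ with $a\in\NN_w$ lie in a Stolz angle $\Gamma$ of fixed aperture, on which $dA(y)/(1-|y|)$ is a Carleson measure. Hence, for $u\in H^2$,
\[
\sum_{a\in\NN_w}\|u_a\|_\circ^2\le C\int_\Gamma\frac{|u(y)|^2}{1-|y|}\,dA(y)\le C\|u\|_{H^2}^2 .
\]
It follows that $|Y(G+u)-Y(G)|\le C\epsilon^{-1}\sqrt m\,\|u\|_{H^2}$. Gaussian concentration \cite[\S1.1]{LT} gives $\E e^{-\lambda Y(G)}\le\exp(-\lambda c_0m+C\epsilon^{-2}\lambda^2m)$. Taking $\lambda\le2t$ small, we obtain $\E e^{-2tn(w)}\le(1-|w|)^{2\delta}$ for some $\delta>0$.

By subharmonicity, $\E G^*(w)^4\le C(1-|w|)^{-2}$. By Cauchy--Schwarz, the integrand in \eqref{integrable} has expectation at most $C(1-|w|)^{\delta-1}$. This proves \eqref{integrable}.

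\smallskip
The rest of the proof is deterministic. Fix $z\notin X$. Let $\GG$ be the set of good $a$ with $|a|>r_0$, where $r_0$ is close to $1$ and depends on $z$.

{\flushleft\bf Step 2.} For a family $r=(r_a)_{a\in\GG}$ of complex numbers with $|r_a|\le2$, define
\[
M_a(w)=1+\frac{(1-\xi)^2}{100}\Big(\frac{r_a}{\xi-\xi_{a,1}}+\frac{1-r_a}{\xi-\xi_{a,2}}\Big),\qquad\xi=\phi_a(w).
\]
For $w\notin U_a$, the bracket differs from $1/\xi$ by at most $80\eta\le1/2$. Thus $|M_a-1|\le|1-\xi|^2/40\le1/10$ there. We use the identity
\[
\frac{(1-\xi)^2}{\xi}=-|1-\xi|^2+\frac{(1-\xi)(1-|\xi|^2)}{\xi}
\]
and the inequality $\log|1+y|\le\Re y+|y|^2/2$. They give the first of the bounds
\begin{equation}\label{factor}
\log|M_a(w)|\le-\frac{|1-\phi_a(w)|^2}{400}+\epsilon_a(w),\qquad(1-|w|^2)\Big|\frac{M_a'(w)}{M_a(w)}\Big|\le C\epsilon_a(w)\qquad(w\notin U_a).
\end{equation}
The second follows from $|dM_a/d\xi|\le C|1-\xi|$ and $(1-|w|^2)|\phi_a'(w)|=1-|\xi|^2$.

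Since $\sum_{a\in\NN}(1-|a|)^2<\infty$, the product in
\[
f_r(w)=\frac{G(w)}{G(z)}\prod_{a\in\GG}M_a(w)
\]
converges locally uniformly in $w$, uniformly in $r$. The function $f_r$ is holomorphic. It vanishes at every point of $X$ other than the $x_{a,j}$ with $a\in\GG$. For $r_0$ close to $1$, we have $|f_r(z)-1|<1/2$ for all $r$.

We check that $f_r\in A^2(\D)$. If $a\in\GG$ is within distance $8$ of $[0,w]$, then $|1-\bar aw|\le C(1-|a|)$. For $r_0$ close to $1$ this implies $|1+\bar aw/|a||\ge1$, and hence $|1-\phi_a(w)|\ge c$. Now use \eqref{sumeps} and \eqref{factor} outside the disks $U_a$, and the maximum principle inside them. In the latter case, note that a point within distance $4$ of $[0,w]$ is within distance $8$ of $[0,w']$ whenever $\rho(w,w')\le4$. Only finitely many good points lie outside $\GG$, so we obtain
\[
|f_r(w)|\le C(G,z,r_0)\,G^*(w)e^{-cn(w)},\qquad w\in\D,
\]
with an absolute $c>0$. By \eqref{integrable}, $f_r\in A^2(\D)$.

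{\flushleft\bf Step 3.} For $a\in\GG$ we have $f_r(x_{a,1})=r_a\omega_{a,1}(r)$ and $f_r(x_{a,2})=(1-r_a)\omega_{a,2}(r)$, where
\[
\omega_{a,j}(r)=\frac{G_a'(\xi_{a,j})(1-\xi_{a,j})^2(1-|a|\xi_{a,j})}{100\,G(z)\sqrt{1-|a|^2}}\prod_{a'\in\GG\setminus\{a\}}M_{a'}(x_{a,j})\ne0 .
\]
The points $x_{a,1}$ and $x_{a,2}$ are joined inside $U_a$ by a path of $\rho$-length $O(\eta)$. By \eqref{sumeps} and \eqref{factor}, it follows that $\omega_{a,1}/\omega_{a,2}=-i+O(\eta)$, with an absolute constant. Fix $\eta$ so that the error is at most $1/2$. Then the equations
\[
\Re\big(y\,\omega_{a,1}(r)\big)=0,\qquad\Re\big((1-y)\,\omega_{a,2}(r)\big)=0
\]
define lines through $0$ and $1$ that meet at an angle of at least $\pi/3$. Their intersection $y=\Theta_a(r)$ satisfies $|y|\le2$.

The map $\Theta=(\Theta_a)_{a\in\GG}$ sends the compact convex set $\{|y|\le2\}^{\GG}$ to itself. It is continuous in the product topology, because the products converge uniformly in $r$. By the Schauder--Tychonoff theorem it has a fixed point $r$. For this $r$, we have $\Re f_r=0$ on all of $X$, while $\Re f_r(z)>1/2$. \qed

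\subsection{Proof of Theorem \ref{thm-L}}
Let $0<\alpha\le1$, and write $\|f\|$ for the norm of $A^2(\D)$. The balls $V_a=B(a,4)$, $a\in\NN$, cover $\D$. With $t_a=1-|a|^2$, subharmonicity gives
\begin{equation}\label{cells}
\sum_{a\in\NN}t_a^2\sup_{V_a}|f|^2\le C\|f\|^2 .
\end{equation}

We first prove absolute convergence. By \eqref{poisson}, $\E e^{\#(X\cap V_a)}\le C$. Since $\sum_a t_a^2<\infty$, almost surely $\#(X\cap V_a)=O(\log(2/t_a))$. Then \eqref{cells} shows that $\sum_{x\in X}|f(x)|^2(1-|x|^2)^{2+\alpha}<\infty$ for all $f$ and $\alpha$. The Kac--Rice formula gives
\[
\E\sum_{x\in X}\frac{(1-|x|^2)^{\alpha-2}}{|G'(x)|^2}=\int_\D(1-|w|^2)^{\alpha-1}dA(w)<\infty .
\]
By Cauchy--Schwarz, almost surely $\sum_x(1-|x|^2)^\alpha|f(x)/G'(x)|<\infty$ for all $f$ and $\alpha$. So the series in the theorem converges absolutely and defines a holomorphic function $L_\alpha f(z)$.

Next put $\widehat G(w)=\sqrt{1-|w|^2}\,G(w)$ and $Y_a=\int_{V_a}|\widehat G|^{-1}d\mu$. The variables $\widehat G(w)$ are standard complex Gaussians. The conditional variance of $\widehat G(w')$ given $\widehat G(w)$ is $|\varphi_w(w')|^2$. A standard complex Gaussian $\gamma$ satisfies $\E|b+\gamma|^{-1}\le C$ uniformly in $b\in\C$. Therefore
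\[
\E|\widehat G(w)\widehat G(w')|^{-1}\le C/|\varphi_w(w')|,\qquad\text{and so}\qquad\E Y_a^2\le C .
\]
The function $\Sigma(\alpha)=\sum_at_a^{1+2\alpha}Y_a^2$ is decreasing, and $\E\Sigma(\alpha)\le C/\alpha$. Hence $\sum_j4^{-j}\Sigma(2^{-j})<\infty$ almost surely, which implies $\alpha^2\Sigma(\alpha)\to0$. By \eqref{cells} and Cauchy--Schwarz,
\begin{equation}\label{dbar}
\int_\D\frac{|f(w)|(1-|w|^2)^{\alpha-1}}{|G(w)|}\,dA(w)\le C\sum_at_a^{\alpha+3/2}Y_a\sup_{V_a}|f|\le C\|f\|\,\Sigma(\alpha)^{1/2}.
\end{equation}

Let $\chi(w)=(1-|w|^2)^\alpha$, so that $|\bar\partial\chi|\le\alpha(1-|w|^2)^{\alpha-1}$. Take smooth compactly supported cut-offs $0\le\theta_n\le1$ that equal $1$ on disks exhausting $\D$ and satisfy $|\nabla\theta_n|\le C/(1-|w|)$. Apply the Cauchy--Pompeiu formula to $\theta_n\chi f/G$, and let $n\to\infty$. The passage to the limit is justified by \eqref{dbar} and the absolute convergence above. For $z\notin X$ we obtain
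\[
\chi(z)f(z)-L_\alpha f(z)=G(z)\int_\D\frac{f(w)\,\bar\partial\chi(w)}{G(w)(z-w)}\,dA(w).
\]
Let $z$ range over a circle $|z|=r$ that avoids $X$, and fix $r<r'<1$. The integral over $|w|\le r'$ is $O(\alpha\|f\|)$, because the singularities of the integrand are integrable and stay separated. The remaining part is $O(\alpha\Sigma(\alpha)^{1/2}\|f\|)$ by \eqref{dbar}. Also $(1-\chi(z))f(z)=O(\alpha\|f\|)$. The implied constants depend only on $G$, $r$ and $r'$. By the maximum principle,
\[
\sup_{\|f\|\le1}\ \sup_{|z|\le r}|L_\alpha f(z)-f(z)|=O\big(\alpha+\alpha\Sigma(\alpha)^{1/2}\big)\longrightarrow0 .
\]
Since $r$ can be taken arbitrarily close to $1$, the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{BQ18} A.~I. Bufetov and Y.~Qiu, \emph{Patterson-Sullivan measures for point processes and the reconstruction of harmonic functions}, arXiv:1806.02306.

\bibitem{BQ} A.~I. Bufetov and Y.~Qiu, \emph{The Patterson-Sullivan reconstruction of pluriharmonic functions for determinantal point processes on complex hyperbolic spaces}, Geom. Funct. Anal. 32 (2022), 135--192; arXiv:2101.09622.

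\bibitem{BQS} A.~I. Bufetov, Y.~Qiu and A.~Shamov, \emph{Kernels of conditional determinantal measures and the Lyons-Peres completeness conjecture}, J. Eur. Math. Soc. 23 (2021), 1477--1519.

\bibitem{CG} O.~Catoni and I.~Giulini, \emph{Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression}, arXiv:1712.02747.

\bibitem{Hay} W.~K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem{Hor} C.~Horowitz, \emph{Zeros of functions in the Bergman spaces}, Duke Math. J. 41 (1974), 693--710.

\bibitem{KS} S.~Kochen and C.~Stone, \emph{A note on the Borel-Cantelli lemma}, Illinois J. Math. 8 (1964), 248--251.

\bibitem{Kr} M.~Krishnapur, \emph{Overcrowding estimates for zeroes of planar and hyperbolic Gaussian analytic functions}, J. Stat. Phys. 124 (2006), 1399--1423.

\bibitem{Laz} P.~Lazag, \emph{Number variance for homogeneous determinantal processes on hyperbolic spaces}, arXiv:2503.19197.

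\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LQW} Z.~Lin, Y.~Qiu and K.~Wang, \emph{A law of large numbers for vector-valued linear statistics of Bergman DPP}, arXiv:2404.14978.

\bibitem{Ly} R.~Lyons, \emph{Determinantal probability: basic properties and conjectures}, Proceedings of the ICM, Seoul 2014, Vol.~IV, 137--161.

\bibitem{OO} H.~Osada and S.~Osada, \emph{Discrete approximations of determinantal point processes on continuous spaces: tree representations and tail triviality}, J. Stat. Phys. 170 (2018), 421--435.

\bibitem{PV} Y.~Peres and B.~Vir\'ag, \emph{Zeros of the i.i.d. Gaussian power series: a conformally invariant determinantal process}, Acta Math. 194 (2005), 1--35.

\bibitem{PDL} A.~Poinas, B.~Delyon and F.~Lavancier, \emph{Mixing properties and central limit theorem for associated point processes}, Bernoulli 25 (2019), 1724--1754.

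\bibitem{Pro} Yu.~V. Prokhorov, \emph{Some remarks on the strong law of large numbers}, Theory Probab. Appl. 4 (1959), 204--208.

\bibitem{Ru} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\end{thebibliography}

\end{document}
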